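\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}

\title{Central Binomials, Random Walks, and NC-Teaching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\NCTD}{\mathrm{NCTD}}
\newcommand{\seq}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\maketitle

\begin{abstract}
Let $M_{NC}(n,d)$ be the largest size of a concept class of no-clash
teaching dimension $d$ over $n$ instances. Simon proved an upper bound of
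order $\frac{2^d}{\sqrt d}\binom nd$ and asked for better bounds in both
directions. We show that the correct factor in front of $\binom nd$ is
polynomial in $d$. First, we prove that
$M_{NC}(n,d)\le 4^d\binom{2d}{d}^{-1}\binom nd\le 2\sqrt d\binom nd$.
For every $d$, the factor $4^d\binom{2d}{d}^{-1}$ is the smallest one that is
valid for all domain sizes. Second, we prove that
$M_{NC}(n,d)\ge\frac13(d/\ln d)^{1/3}\binom nd$ for $d\ge2$, however large
the domain is. Hence no constant multiple of the Sauer-Shelah bound holds for
no-clash teaching. The classes behind the lower bound are made of unions of
intervals, whose numbers of endpoints are governed by an integer lattice
derived from a random walk. Third, we sharpen both bounds for $d=2$.
\end{abstract}

\section{Introduction}

In machine teaching, a learner has to identify a concept from a few labeled
examples that a teacher has selected. Goldman and Mathias~\cite{GM1996}
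proposed a condition that keeps the two from using the examples as a mere
code: further correctly labeled examples must not make the learner abandon
the target. Kirkpatrick, Simon and Zilles~\cite{KSZ2019} found the most
economical model that meets this condition. It is called no-clash teaching,
or NC-teaching, and its only demand is that any two concepts differ somewhere
on the union of their teaching sets. The number of examples per concept that
a class $\cC$ needs in this model is its NC-teaching dimension, $\NCTD(\cC)$.

Let $M_{NC}(n,d)$ be the largest size of a class of NC-teaching dimension $d$
over $n$ instances. There are $\binom nd$ unlabeled teaching sets of size $d$,
and each of them can be labeled in $2^d$ ways. This leads to two questions:
\begin{itemize}
\item
How many of the $2^d$ labelings can a teacher use, on average, without
causing a clash?
\item
Can a class of NC-teaching dimension $d$ be much larger than every class of
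VC-dimension $d$ over the same domain?
\end{itemize}
We review the earlier work and then state our answers.

\subsection{Known Bounds of the Sauer-Shelah Type}

The largest classes of VC-dimension $d$ over $n$ instances have
$\Phi_d(n)=\sum_{i=0}^d\binom ni$ concepts~\cite{S1972,SH1972}. One of them
consists of all sets of size at most $d$. Teaching each of these sets by its
own elements shows that $M_{NC}(n,d)\ge\Phi_d(n)$. The first upper bound,
$2^d\binom nd$, is from~\cite{KSZ2019}. Simon~\cite{Simon} showed that it is
attained for $d=1$, precisely by certain classes derived from tournaments.
For $d\ge2$, he used Johnson graphs to prove
\begin{equation}\label{eq:simon}
M_{NC}(n,d)\le\left(2\sqrt{\frac2{d+1}}-\frac2{d+1}\right)2^d\binom nd
\quad\mbox{and}\quad
M_{NC}(n,2)\le\frac{(5n-4)n}{3}\enspace.
\end{equation}
His Open Problem~3 asks for better upper and lower bounds, and we know of no
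later progress on it. For large $n$, these results place the ratio
$M_{NC}(n,d)/\binom nd$ between $1$ and $O(2^d/\sqrt d)$.

\subsection{Distinct Subset Sums}\label{subsec:erdos}

Our lower bound connects NC-teaching with a topic from additive number theory.
If $N$ positive integers have pairwise distinct subset sums, then the largest
of them is $\Omega(2^N/\sqrt N)$; see~\cite{DFX2021}. Erd\H{o}s conjectured
that it is even $\Omega(2^N)$. This was disproved in 2026 by GPT-6 Astra,
using lattices that avoid a cube~\cite{AB2026,O2026}. A saving by a cube root
is the subject of a note by Alexeev~\cite{A2026}.

We need a modular variant, in which only subsets of equal size have to be
distinguished (Lemma~\ref{lem:lattice}). That lemma was inspired by these
developments. We prove it from scratch, but we have not been able to compare
our layered construction with the one in~\cite{A2026}, and we claim no
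priority for a cube-root saving in subset-sum problems. What is new here is
the passage from such lattices to concept classes, and the resulting bound
on $M_{NC}(n,d)$.

\subsection{Structure of the Paper}

Section~\ref{sec:facts} fixes the terminology. As explained there,
NC-teaching dimension $d$ can occur only if $n\ge2d-1$. Our main result is
that, for all $d\ge2$ and all $n\ge2d-1$,
\begin{equation}\label{eq:main}
\frac13\left(\frac{d}{\ln d}\right)^{1/3}\binom nd
\ \le\ M_{NC}(n,d)\ \le\
\frac{4^d}{\binom{2d}{d}}\binom nd
\ \le\ 2\sqrt d\binom nd\enspace.
\end{equation}
\begin{itemize}
\item
Section~\ref{sec:upper} proves the upper bound. It improves
on~(\ref{eq:simon}) by a factor of order $2^d/d$, and it holds with equality
for $n=2d-1$ and $n=2d$. It is therefore the best bound of the form
$f(d)\binom nd$.
\item
Section~\ref{sec:lower} proves the lower bound. For $n\ge3d$, it exceeds
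$\Phi_d(n)$ by a factor of order $(d/\ln d)^{1/3}$.
\item
Section~\ref{sec:two} shows that
$\frac{15}{14}n(n-1)\le M_{NC}(n,2)\le\frac54n^2-n$ for $n\ge3$.
\end{itemize}
The two sides of~(\ref{eq:main}) differ by a factor of
$O(d^{1/6}\ln^{1/3}d)$. We have not closed this gap when $n$ is large compared
to $d$. Section~\ref{sec:open} comments on it.

\section{Definitions, Notations and Facts}\label{sec:facts}

We write $[n]=\{1,\ldots,n\}$, and we use $\cP(\cX)$ for the powerset of $\cX$
and $\sd$ for the symmetric difference. A \emph{concept class} over a finite
domain $\cX$ is a set of functions $C:\cX\to\{0,1\}$, called \emph{concepts}.
We identify concepts with subsets of $\cX$.

\begin{definition}[NC-teaching~\cite{KSZ2019}]
An \emph{NC-teacher} for a class $\cC$ over $\cX$ is a mapping
$T:\cC\to\cP(\cX)$ such that any two distinct concepts $C,C'\in\cC$ disagree
on some instance in $T(C)\cup T(C')$. Its \emph{order} is
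$\max_{C\in\cC}|T(C)|$. The least order of an NC-teacher for $\cC$ is denoted
by $\NCTD(\cC)$.
\end{definition}

\noindent
We use two facts from~\cite{KSZ2019}:
\begin{enumerate}
\item
Enlarging teaching sets creates no clash. So, if $\NCTD(\cC)\le d\le|\cX|$,
then $\cC$ has an NC-teacher all of whose teaching sets have size exactly $d$.
\item
$\NCTD(\cP([n]))=\lceil n/2\rceil$. In particular, a class of NC-teaching
dimension $d$ needs a domain of size at least $2d-1$.
\end{enumerate}
It is convenient to define $M_{NC}(n,d)$, for all $1\le d\le n$, as the
largest size of a class $\cC$ over $[n]$ with $\NCTD(\cC)\le d$.

\begin{remark}
For $n\ge2d-1$, this agrees with the definition in~\cite{Simon}, which
requires $\NCTD(\cC)=d$.
\end{remark}

\begin{proof}
A class $\cC$ with $\NCTD(\cC)<d$ misses some concept $C_0$, by the second
fact. Add to the teaching set of each $C\in\cC$ an instance on which $C$ and
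$C_0$ disagree. This shows that $\NCTD(\cC\cup\{C_0\})\le d$, so $\cC$ is not
of maximum size.
\end{proof}

\noindent
Finally, we set
\[
\mu(n,d)=\frac{M_{NC}(n,d)}{\binom nd}
\quad\mbox{and}\quad
\beta_d=\frac{4^d}{\binom{2d}{d}}\enspace.
\]
Since $\beta_1=2$ and
$\beta_{d+1}/\beta_d=\frac{2d+2}{2d+1}\le\sqrt{(d+1)/d}$, we have
$\beta_d\le2\sqrt d$. Stirling's formula gives $\beta_d\sim\sqrt{\pi d}$.

\section{The Optimal Factor in the Upper Bound}\label{sec:upper}

Simon's lemma on narrow cliques~\cite[Lemma~4.6]{Simon} counts the concepts
whose teaching sets lie in a common set of $d+1$ instances. The same count can
be made for sets of any size, and sets of size $2d$ turn out to be much more
informative.

\begin{lemma}\label{lem:restrict}
Let $T$ be an NC-teacher of order at most $d$ for a class $\cC$, and let $D$
be a set of $m\ge d$ instances. Then at most $M_{NC}(m,d)\le2^m$ concepts
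$C\in\cC$ satisfy $T(C)\seq D$.
\end{lemma}

\begin{proof}
Any two such concepts $C,C'$ disagree on an instance in
$T(C)\cup T(C')\seq D$. Hence their restrictions to $D$ are pairwise distinct,
and $C|_D\mapsto T(C)$ is an NC-teacher for the class of these restrictions.
\end{proof}

We combine this with the averaging argument of Katona, Nemetz and
Simonovits~\cite{KNS1964}, which is applied in~\cite{Simon} to subgraphs of
Johnson graphs.

\begin{theorem}\label{th:upper}
For every $d\ge1$, the sequence $(\mu(n,d))_{n\ge d}$ is non-increasing.
Moreover,
\[
M_{NC}(n,d)\le\beta_d\binom nd\quad\mbox{for all }n\ge2d-1\enspace,
\]
with equality for $n=2d-1$ and $n=2d$.
\end{theorem}

\begin{proof}
Let $d\le m\le n$. Take a class $\cC$ over $[n]$ of size $M_{NC}(n,d)$ and an
NC-teacher $T$ for $\cC$ whose teaching sets have size $d$. We count the pairs
$(C,D)$ with $C\in\cC$, $T(C)\seq D\seq[n]$ and $|D|=m$. By
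Lemma~\ref{lem:restrict},
\[
M_{NC}(n,d)\binom{n-d}{m-d}\le\binom nm M_{NC}(m,d)\enspace.
\]
Since $\binom nd\binom{n-d}{m-d}=\binom nm\binom md$, this says that
$\mu(n,d)\le\mu(m,d)$.

For $m\in\{2d-1,2d\}$, the class $\cP([m])$ has NC-teaching dimension $d$, so
$M_{NC}(m,d)=2^m$. As $\binom{2d}{d}=2\binom{2d-1}{d}$, we get
$\mu(2d-1,d)=\mu(2d,d)=\beta_d$, and the remaining assertions follow.
\end{proof}

The bound is also tight up to a constant factor whenever $n=2d+O(\sqrt d)$.
In this range $\beta_d\binom nd=O(2^n)$, while $\Phi_d(n)=\Omega(2^n)$ by the
central limit theorem.

By Theorem~\ref{th:upper}, the limit $\mu_d=\lim_{n\to\infty}\mu(n,d)$ exists,
and
\begin{equation}\label{eq:limit}
M_{NC}(n,d)\ge\mu_d\binom nd\quad\mbox{for all }n\ge d\enspace.
\end{equation}
A construction over very large domains therefore gives a lower bound for
every domain size.

\section{Large Concept Classes and their Relation to Lattices}
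\label{sec:lower}

In view of~(\ref{eq:limit}), the next theorem completes the proof
of~(\ref{eq:main}).

\begin{theorem}\label{th:lower}
For every $d\ge2$, we have $\mu_d\ge\frac13(d/\ln d)^{1/3}$.
\end{theorem}

Section~\ref{subsec:blocks} reduces the theorem to finding a certain integer
lattice of small index. Section~\ref{subsec:walk} constructs the lattice, and
Section~\ref{subsec:finish} chooses the parameters.

\subsection{Alternating Concepts}\label{subsec:blocks}

\begin{definition}[alternating concept]
Let $B$ be a finite linearly ordered set. For $S\seq B$ and $v\in\{0,1\}$,
the concept $A_{S,v}$ over $B$ is given by
\[
A_{S,v}(x)=\bigl(v+|\{s\in S:s>x\}|\bigr)\bmod 2\enspace.
\]
\end{definition}

For $|S|=1$, these are the half-intervals that Simon obtains from the
transitive tournament~\cite[Example~3.2]{Simon}. We will teach $A_{S,v}$ by the
set $S$. Only very similar concepts can then clash.

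\begin{lemma}\label{lem:alternating}
Suppose that $A_{S,v}$ and $A_{S',v'}$ agree on $S\cup S'$. Then
$|S\sd S'|\le1$. Moreover, $v=v'$ unless $S=S'=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $S\cup S'\neq\emptyset$. The two concepts give the labels
$v$ and $v'$ to the largest element of $S\cup S'$, so $v=v'$. They therefore
disagree on $x$ if and only if an odd number of elements of $S\sd S'$
exceed~$x$. If $|S\sd S'|\ge2$, this would happen at the second largest element
of $S\sd S'$.
\end{proof}

We now cut the domain into $N$ blocks and put an alternating concept on each
block.

\begin{definition}[compatible types]
A \emph{type} (for the parameters $N$ and $d$) is a pair $(y,v)$, where
$y\in\Z_{\ge0}^N$ satisfies $y_1+\ldots+y_N=d$ and $v\in\{0,1\}^N$. Two types
$(y,v)$ and $(y',v')$ are \emph{compatible} if there is an $i\in[N]$ with
\[
|y_i-y_i'|\ge2\qquad\mbox{or}\qquad
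\bigl(v_i\neq v_i'\ \mbox{ and }\ y_i+y_i'>0\bigr)\enspace.
\]
\end{definition}

\begin{lemma}\label{lem:types}
Let $\cT$ be a set of pairwise compatible types, and let $p_1,\ldots,p_N$ be
positive rational numbers with sum $1$. Then
\[
\mu_d\ge\sum_{(y,v)\in\cT}d!\prod_{i=1}^N\frac{p_i^{y_i}}{y_i!}\enspace.
\]
\end{lemma}

\begin{proof}
Let $n\ge d$ be such that all $p_in$ are integers, and partition $[n]$ into
blocks $B_1,\ldots,B_N$ with $|B_i|=p_in$. Choose a type $(y,v)\in\cT$ and sets
$S_i\seq B_i$ with $|S_i|=y_i$. With this choice we associate the concept that
equals $A_{S_i,v_i}$ on $B_i$ for every $i$, and the teaching set
$S=S_1\cup\ldots\cup S_N$ of size~$d$.

Suppose that the concepts associated with the choices $(y,v,S)$ and
$(y',v',S')$ agree on $S\cup S'$. By Lemma~\ref{lem:alternating}, we have
$|y_i-y_i'|\le|S_i\sd S_i'|\le1$ for every $i$, and $v_i=v_i'$ whenever
$y_i+y_i'>0$. So the two types are not compatible, and must be equal. Then
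$|S_i|=|S_i'|$, so that $|S_i\sd S_i'|$ is even and hence zero. The two choices
thus coincide.

It follows that distinct choices give distinct concepts, and that our teaching
sets form an NC-teacher. Hence
\[
M_{NC}(n,d)\ge\sum_{(y,v)\in\cT}\ \prod_{i=1}^N\binom{p_in}{y_i}\enspace.
\]
Divide by $\binom nd$ and let $n$ tend to infinity.
\end{proof}

\begin{example}\label{ex:two}
For $N=1$, the types $(d,0)$ and $(d,1)$ are compatible. Hence $\mu_d\ge2$ for
all $d\ge1$.
\end{example}

With $N$ blocks, the free choice of $v$ gains a factor of $2^N$. The price is
that any two of the vectors $y$ must differ by at least $2$ in some coordinate.
Prescribing the parity of each $y_i$ achieves this, but costs a factor of about
$2^{N-1}$. We can pay less by making better use of the fact that all vectors
$y$ have the same coordinate sum.

\begin{definition}[separating lattice]
A subgroup $\Lambda$ of finite index in $\Z^N$ is a \emph{separating lattice}
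if $0$ is the only vector in $\Lambda\cap\{-1,0,1\}^N$ with coordinate sum $0$.
\end{definition}

Equivalently, distinct subsets of $[N]$ of equal size have incidence vectors
that are distinct modulo~$\Lambda$. This is the variant of distinct subset sums
announced in Section~\ref{subsec:erdos}.

\begin{lemma}\label{lem:transfer}
If $\Z^N$ contains a separating lattice of index $Q$, then, for every $d\ge1$,
\[
\mu_d\ge\frac{2^N}{Q}\left(1-Ne^{-d/N}\right)\enspace.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be such a lattice. Throw $d$ balls independently and uniformly
into $N$ bins, and let $Z\in\Z^N$ list the numbers of balls in the bins. Some
bin stays empty with probability at most $N(1-1/N)^d\le Ne^{-d/N}$. For a coset
of $\Lambda$, let $Y$ be the set of its vectors that have positive entries and
coordinate sum $d$. We can choose the coset such that
\[
\Pr[Z\in Y]\ge\frac{1-Ne^{-d/N}}{Q}\enspace.
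\]
The types in $\cT=Y\times\{0,1\}^N$ are pairwise compatible. Indeed, let $(y,v)$
and $(y',v')$ be two of them. If $v\neq v'$, they are compatible because all
entries of $y$ are positive. If $y\neq y'$, then $y-y'$ is a non-zero vector in
$\Lambda$ with coordinate sum $0$, so one of its entries has absolute value at
least $2$. Lemma~\ref{lem:types} with $p_i=1/N$ now gives
$\mu_d\ge2^N\Pr[Z\in Y]$.
\end{proof}

\subsection{Separating Lattices from Random Walks}\label{subsec:walk}

\begin{lemma}\label{lem:lattice}
Let $K\ge2$ be an integer and let $N=K^2(K-1)$. Then $\Z^N$ contains a
separating lattice of index at most $2^{N+1}/K$.
\end{lemma}

\begin{proof}
The lattice will come from the integer flows in a layered network. The nodes
are the integer pairs $(t,h)$ with \emph{time} $0\le t\le K^2$ and
\emph{height} $0\le h\le K$. A node is \emph{inner} if $t<K^2$ and $0<h<K$, and
\emph{terminal} otherwise. A terminal node of positive height is called a
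\emph{leak}. Each inner node $(t,h)$ has an upward arc to $(t+1,h+1)$ and a
downward arc to $(t+1,h-1)$. There are $N$ inner nodes, and we use them to index
the coordinates of $\R^N$.

Given $s\in\R$ and $b\in\R^N$, we define a \emph{load} $x_u$ for every node $u$
by induction on time:
\begin{itemize}
\item
The node $(0,1)$ has load $s$, and all other nodes at time $0$ have load $0$.
\item
An inner node $u$ sends the amount $b_u$ along its upward arc and the amount
$x_u-b_u$ along its downward arc. These amounts may be negative.
\item
The load of a node at a positive time is the total amount sent to it.
\end{itemize}
For an inner node $u$, let $y_u=2b_u-x_u$. Thus $u$ sends $(x_u+y_u)/2$ upward
and $(x_u-y_u)/2$ downward. Let $F$ be the total load of the leaks. Both $F$ and
the $y_u$ are linear forms in $(s,b)$ with integer coefficients. Hence the map
$L:(s,b)\mapsto(F,y)$ is given by a square integer matrix of order $N+1$. We set
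\[
\Lambda=\{y\in\Z^N:\ (0,y)\in L(\Z^{N+1})\}\enspace.
\]

\begin{description}
\item[The index of $\Lambda$.]
We factor $L$ as $(s,b)\mapsto(s,y)\mapsto(F,y)$. The load $x_u$ depends only on
$s$ and on the entries of $b$ at earlier times. If we list $s$ first and order
the inner nodes by time, then the first map is triangular with diagonal
$(1,2,\ldots,2)$. Its determinant is $2^N$. In particular, it is invertible over
$\R$, so we can write $F=\rho s+f(y)$ with a constant $\rho$ and a linear form
$f$. The second map has determinant $\rho$.

To find $\rho$, put $s=1$ and $y=0$. Every inner node then splits its load
evenly. So $\rho$ is the probability that a walk from $(0,1)$, which picks each
arc by a fair coin, ends in a leak. The walk that always moves upward shows that
$\rho>0$. By the gambler's ruin formulas, a simple random walk that starts at
$1$ and stops in $\{0,K\}$ stops at $K$ with probability $1/K$, and its expected
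duration is $K-1$. Our walk ends in a leak only if the simple random walk stops
at $K$ or takes more than $K^2$ steps. Markov's inequality yields
\[
0<\rho\le\frac1K+\frac{K-1}{K^2}<\frac2K\enspace.
\]
The group $\Z^{N+1}/L(\Z^{N+1})$ has $|\det L|=2^N\rho$ elements, and $\Lambda$
is the kernel of the homomorphism from $\Z^N$ to this group that is induced by
$y\mapsto(0,y)$. Hence $\Lambda$ has index at most $2^N\rho<2^{N+1}/K$.

\item[$\Lambda$ is separating.]
Let $y\in\Lambda\cap\{-1,0,1\}^N$ have coordinate sum $0$, and choose
$(s,b)\in\Z^{N+1}$ with $L(s,b)=(0,y)$. After changing all signs if necessary,
we may assume that $s\ge0$.

If an inner node $u$ has a non-negative load, then the two amounts
$(x_u\pm y_u)/2$ that it sends are at least $-1/2$. They are integers, so they
are non-negative. By induction on time, all loads and all amounts are
non-negative. Since $F=0$, every leak must have load $0$.

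Write $h(u)$ for the height of $u$. We weight each amount by the height of the
node that receives it. The two amounts sent by an inner node $u$ then contribute
\[
(h(u)+1)\,b_u+(h(u)-1)(x_u-b_u)=h(u)x_u+y_u\enspace.
\]
Summing over the inner nodes, and adding the initial load $s$ at height $1$, we
obtain the sum of $h(w)x_w$ over all nodes $w$. The terms $h(u)x_u$ of the inner
nodes cancel, which leaves
\[
s+\sum_{u\text{ inner}}y_u=\sum_{w\text{ terminal}}h(w)x_w\enspace.
\]
Every terminal node has height $0$ or load $0$, so the right-hand side vanishes.
As $y$ has coordinate sum $0$, we conclude that $s=0$.

Finally, an inner node $u$ of load $0$ sends two non-negative amounts with sum
$0$. Both are therefore $0$, and so is their difference $y_u$. Starting from
$s=0$, induction on time shows that all loads vanish and that $y=0$.\qedhere
\end{description}
\end{proof}

\subsection{The Lower Bound}\label{subsec:finish}

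\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $r=(d/\ln d)^{1/3}$. If $r\le6$, then $\mu_d\ge2\ge r/3$ by
Example~\ref{ex:two}. Assume now that $r>6$. Then $d>216$ and hence $\ln d>5$.
Let $K=\lfloor r\rfloor$ and $N=K^2(K-1)$. We have $K\ge6r/7$ and
$N\le d/\ln d$. The latter inequality gives
\[
Ne^{-d/N}\le\frac Nd\le\frac1{\ln d}<\frac15\enspace.
\]
Lemmas~\ref{lem:transfer} and~\ref{lem:lattice} now yield
\[
\mu_d\ge\frac K2\cdot\frac45\ge\frac{12}{35}\,r>\frac r3\enspace.\qedhere
\]
\end{proof}

\noindent
This also answers the second question from the introduction.

\begin{corollary}
For $d\ge2$ and $n\ge3d$, we have
$M_{NC}(n,d)\ge\frac16(d/\ln d)^{1/3}\,\Phi_d(n)$.
\end{corollary}

\begin{proof}
For $1\le i\le d$, we have $\binom n{i-1}/\binom ni=\frac{i}{n-i+1}<\frac12$.
Hence $\Phi_d(n)\le2\binom nd$, and~(\ref{eq:main}) applies.
\end{proof}

\section{Results on Dimension 2}\label{sec:two}

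For $d=2$, Example~\ref{ex:two} and Theorem~\ref{th:upper} give
$2\le\mu_2\le8/3$. Neither bound is sharp. As in~\cite{Simon}, the better upper
bound relies on Mantel's theorem~\cite{M1907}, by which a triangle-free graph on
$n$ vertices has at most $n^2/4$ edges.

\begin{theorem}\label{th:two}
For all $n\ge3$, we have
$\frac{15}{14}n(n-1)\le M_{NC}(n,2)\le\frac54n^2-n$.
\end{theorem}

\begin{proof}
For the lower bound, let $N=3$ and consider the following eleven types:
\[
\begin{array}{c|c|c|c|c|c|c}
y & 110 & 101 & 011 & 200 & 020 & 002\\ \hline
v & 000,\ 011,\ 110 & 001,\ 010,\ 101 & 100,\ 111 & 100 & 101 & 110
\end{array}
\]
They are pairwise compatible, for these reasons:
\begin{itemize}
\item
Within a column, the vectors $v$ differ on the support of $y$.
\item
For two types from different columns among the first three, the vectors $v$
differ and $y+y'$ has no zero entry.
\item
Let $y_i=2$, and let $(y',v')$ be another type. If $y_i'=0$, then
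$|y_i-y_i'|=2$. Otherwise $y'$ belongs to one of the first three columns, and the
table shows that $v$ and $v'$ differ on the support of $y'$.
\end{itemize}
Lemma~\ref{lem:types} with $(p_1,p_2,p_3)=(3/7,2/7,2/7)$ gives
\[
\mu_2\ge6p_1p_2+6p_1p_3+4p_2p_3+p_1^2+p_2^2+p_3^2=\frac{105}{49}=\frac{15}{7}
\enspace,
\]
and the lower bound follows from~(\ref{eq:limit}).

We prove the upper bound $g(n)=\frac54n^2-n$ by induction. For $n=3,4$, it holds
because $2^n\le g(n)$. Let $n\ge5$, and take a class $\cC$ over $[n]$ with an
NC-teacher whose teaching sets have size $2$. The \emph{weight} of a pair of
instances is the number of concepts that have it as their teaching set. By
Lemma~\ref{lem:restrict}, each pair has weight at most $4$, and the three pairs
in any triple have total weight at most $8$.

If some pair has weight $4$, then the pairs that meet it, itself included, have
total weight at most $4+4(n-2)$. Applying Lemma~\ref{lem:restrict} to the other
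$n-2$ instances, we get $|\cC|\le g(n-2)+4n-4\le g(n)$. If no pair has weight
$4$, we use that the pairs of weight $3$ form a triangle-free graph. Hence
$|\cC|\le2\binom n2+n^2/4=g(n)$.
\end{proof}

The product of two of Simon's tournament classes, over disjoint domains of total
size $n$, has at most $n^2$ concepts. By Theorem~\ref{th:two}, these natural
candidates are not of maximum size in dimension $2$ once $n\ge16$.

\section{Open Problems}\label{sec:open}

As $n$ grows from $2d$ to infinity, $\mu(n,d)$ decreases from
$\beta_d\sim\sqrt{\pi d}$ to a limit $\mu_d\ge d^{1/3-o(1)}$. We do not know
whether it loses more than a constant factor on the way.

\begin{description}
\item[Open Problem 1:]
Determine the order of growth of $\mu_d$.
\end{description}

Let $Q(N)$ be the least index of a separating lattice in $\Z^N$. Counting the
subsets of size $\lfloor N/2\rfloor$ gives $Q(N)=\Omega(2^N/\sqrt N)$. If this
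is tight up to a factor $N^{o(1)}$, then Lemma~\ref{lem:transfer} gives
$\mu_d=d^{1/2-o(1)}$. By the same lemma, any bound
$\mu_d=O(d^{1/2-\varepsilon})$ would improve the counting bound on $Q(N)$ by a
power of $N$.

\begin{description}
\item[Open Problem 2:]
Are there separating lattices of index $O(2^N/N^{\alpha})$ for some
$\alpha>1/3$ and all $N$?
\end{description}

The only value of $\mu_d$ that is known exactly is $\mu_1=2$, from~\cite{Simon}.
Theorem~\ref{th:two} places the next one between $15/7$ and $5/2$.

\begin{description}
\item[Open Problem 3:]
Determine $\mu_2$.
\end{description}

\end{document}
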